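\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Ped}{\mathrm{Ped}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\End}{\mathrm{End}}
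\DeclareMathOperator{\rank}{rank}

\title[A simple $\mathrm{C}^*$-algebra with no classifiable subalgebra]{A simple nuclear $\mathrm{C}^*$-algebra with no classifiable subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a simple separable nuclear $\Cs$-algebra whose stabilisation has no simple subalgebra that is $\Z$-stable, has stable rank one or has stabilised property $\Gamma$, and no hereditary subalgebra with continuous scale. It can be chosen to avoid any prescribed countable family of simple $\Cs$-algebras. It can also be chosen to have uniform property $\Gamma$, which answers a question of Castillejos and Evington.
\end{abstract}

\maketitle

\section*{Introduction}

Every II$_1$ factor contains the hyperfinite II$_1$ factor $\mathcal R$ (\cite{MvN43}), so even a factor without property $\Gamma$ has subfactors that enjoy it. For $\Cs$-algebras the picture is less clear. Glimm's theorem finds the CAR algebra in every $\Cs$-algebra that is not of type I, but only as a subquotient (\cite{Gl61}). The Jiang--Su algebra $\Z$, which plays the part of $\mathcal R$ in the classification programme, need not embed unitally into a simple, unital, infinite-dimensional $\Cs$-algebra (\cite{DHTW}; see also \cite{RR13}). That obstruction concerns the unit. It does not exclude that a well-behaved simple algebra, such as the Razak--Jacelon algebra $\mathcal W$ (\cite{Ra02,Ja13}), can always be found once non-unital embeddings and stabilisation are allowed.

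\emph{Uniform property $\Gamma$} was introduced in \cite{CETWW} as a tool for the Toms--Winter conjecture. The conjecture has recently been proved (\cite{OAI,EHSSTW,Th26}), and Toms has shown that uniform property $\Gamma$ is not automatic for simple nuclear $\Cs$-algebras (\cite{To26}). For non-unital algebras, Castillejos and Evington defined \emph{stabilised property $\Gamma$}, which takes unbounded traces into account, and asked whether a simple $\Cs$-algebra can have the first property without the second (\cite[Question 2.7]{CE21}). Their $\Z$-stability theorem, like much of the work on stably projectionless algebras, starts by passing to a hereditary subalgebra whose traces resemble those of a unital algebra. They obtain this subalgebra from a regularity hypothesis.

In this paper, we show that a simple nuclear $\Cs$-algebra need not contain any regular simple subalgebra.

\begin{introtheorem}\label{thm:A}
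Let $\mathcal D$ be a countable family of simple $\Cs$-algebras. There is a simple, separable, nuclear, stably projectionless $\Cs$-algebra $A$ such that no non-zero simple $\Cs$-subalgebra $D\subseteq A\otimes\K$ satisfies any of the following:
\begin{enumerate}[(i)]
\item $D$ has stabilised property $\Gamma$;
\item $\Cu(D)\cong\Cu(D\otimes\Z)$, as happens when $D$ is $\Z$-stable;
\item $D$ has stable rank one;
\item the trace cone $T^+(D)$ has only countably many extreme rays;
\item $D$ is isomorphic to a member of $\mathcal D$.
\end{enumerate}
\end{introtheorem}

By (ii), no classifiable $\Cs$-algebra embeds into $A\otimes\K$. By (v), no simple $\Cs$-algebra can take over the role of $\mathcal R$ in the theorem of Murray and von Neumann, and neither can countably many of them together.

The reason behind (i)--(iv) is a failure of continuity. Call a positive element \emph{Cuntz bounded} if it is Cuntz below an element of the Pedersen ideal. Each of these four conditions would provide a non-zero Cuntz bounded element $a$ whose rank $\tau\mapsto d_\tau(a)$ is continuous. So would a hereditary subalgebra with continuous scale in the sense of Lin (\cite{Li91}).

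\begin{introtheorem}\label{thm:B}
The algebra $A$ of Theorem \ref{thm:A} can be chosen so that no non-zero Cuntz bounded positive element of $A\otimes\K$ has continuous rank. Consequently, no non-zero hereditary subalgebra of $A\otimes\K$ has continuous scale, and none has a simple corona algebra.
\end{introtheorem}

Uniform property $\Gamma$, on the other hand, can always be arranged within a stable isomorphism class.

\begin{introtheorem}\label{thm:C}
Every simple, separable, nuclear, non-elementary $\Cs$-algebra $A$ with $T^+(A)\neq\{0\}$ is stably isomorphic to a $\Cs$-algebra with uniform property $\Gamma$. In particular, the algebra of Theorems \ref{thm:A} and \ref{thm:B} can be chosen to have uniform property $\Gamma$, although neither it nor any of its simple subalgebras has stabilised property $\Gamma$.
\end{introtheorem}

This answers \cite[Question 2.7]{CE21}. For the bare existence of an example, one can also apply the first assertion of Theorem \ref{thm:C} to the algebra of \cite{To26}.

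The construction has two ingredients. The first is a supply of vector bundles $E$ such that every self-adjoint section of $\M_W\otimes\End(E)$ lies in $\M_W\otimes1$ at some point. This forces ranks to take values near a discrete set. The second is a path of traces along which all ranks double. A continuous rank is incompatible with the two together.

The inductive limit is modelled on Villadsen's (\cite{Vi99}), and the doubling comes from a building block of the kind used by Blackadar and Razak (\cite{Bl80,Ra02}). The bundles come from finite $2$-groups and Carlsson's proof of the Segal conjecture (\cite{Ca84}). The use of that theorem to obtain Borsuk--Ulam theorems for $p$-groups goes back at least to Bartsch (\cite{Ba92}), and Dol'nikov and Karasev used such theorems to make fields of forms round at some point of a Grassmannian (\cite{DK11}). We need a version that survives the addition of further factors to the group.

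\subsection*{Structure of the paper.} Section 1 collects the background material. In Section 2, we build the algebra and establish the key estimate on ranks. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Section 3.

\section{Preliminaries}

\subsection{Notation}
The compact operators on $\ell^2$ are denoted by $\K$, with matrix units $e_{ij}$ and trace $\Tr$. We put $1_n=e_{11}+\dots+e_{nn}$. For $a\in A_+$, we write $\her(a)=\overline{aAa}$. A \emph{local unit} for $a$ is a positive contraction $a'$ with $a'a=a$. Simple $\Cs$-algebras are understood to be non-zero.

\subsection{Traces}\label{sec:traces}
The Pedersen ideal $\Ped(A)$ is the smallest dense ideal of $A$. It contains every positive element with a local unit, and each of its positive elements is dominated by a finite sum of such elements. It contains $\her(c)$ for all $c\in\Ped(A)_+$. See \cite[Section 5.6]{Pe79}.

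Let $T^+(A)$ be the cone of densely defined, lower semicontinuous traces, with the topology of pointwise convergence on $\Ped(A)$. These traces are extended to $A\otimes\K$ without change of notation. For a $\Cs$-subalgebra $D\subseteq A$ we have $\Ped(D)\subseteq\Ped(A)$, so restriction is a continuous map $T^+(A)\to T^+(D)$. It is a bijection when $D$ is full and hereditary.

If $A$ is simple and separable, then its non-zero traces are faithful. Moreover, for non-zero $c\in\Ped(A)_+$, the set
\begin{equation}
K_c=\{\tau\in T^+(A)\mid\tau(c)=1\}
\end{equation}
is a compact metrisable base of $T^+(A)$; see \cite[Section 3]{TT15}. All algebras whose Cuntz semigroups we use are exact, so their quasitraces are traces (\cite{Ha14}).

\subsection{Cuntz comparison and ranks}
We write $\precsim$ for Cuntz subequivalence and $[a]$ for the class of $a$ in $\Cu(A)$. Recall that $\|a-b\|<\epsilon$ implies $(a-\epsilon)_+\precsim b$, and that $(x^*x-\epsilon)_+$ and $(xx^*-\epsilon)_+$ are Cuntz equivalent. The rank $d_\tau(a)=\lim_n\tau(a^{1/n})$ is lower semicontinuous in $\tau$.

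If $A$ is simple and non-elementary, $c\in A_+$ is non-zero and $l\in\N$, then Glimm's lemma gives a non-zero $b\in\her(c)_+$ with $l[b]\leq[c]$; see \cite[Proposition 4.10]{KR02}.

\begin{definition}
An element $a\in(A\otimes\K)_+$ is \emph{Cuntz bounded} if $a\precsim c$ for some $c\in\Ped(A\otimes\K)_+$. It has \emph{continuous rank} if $\tau\mapsto d_\tau(a)$ is finite and continuous on $T^+(A)$.
\end{definition}

Projections have both properties. For $h\in A_+$ and $\tau\in T^+(A)$, let $\mu_{\tau,h}$ be the Radon measure on $(0,\infty)$ with $\int g\,d\mu_{\tau,h}=\tau(g(h))$ for $g\in C_c(0,\infty)$.

\begin{lemma}\label{lem:basic}
Let $A$ be a separable $\Cs$-algebra.
\begin{enumerate}[(i)]
\item If $A$ is stable, $(e_j)$ is an approximate unit and $a\in A_+$ is Cuntz bounded, then $a\precsim e_j$ for some $j$.
\item Let $h\in A_+$ and $0<s<\|h\|$. If $\mu_{\tau,h}(\{s\})=0$ for all $\tau\in T^+(A)$, then $(h-s)_+$ is a non-zero Cuntz bounded element with continuous rank.
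\end{enumerate}
\end{lemma}
\begin{proof}
(i): By stability and the description of $\Ped(A)$, we have $a\precsim c$ for some $c\in A_+$ with a local unit $c'$. For large $j$, we get $c\precsim(c'-\frac12)_+\precsim e_jc'e_j\precsim e_j$.

(ii): The element $(h-s)_+$ is in $\Ped(A)$, and its rank is $\mu_{\tau,h}((s,\infty))=\mu_{\tau,h}([s,\infty))$. The first expression is a supremum, and the second an infimum, of continuous functions $\tau\mapsto\tau(g(h))$ with $g\in C_c(0,\infty)$.
\end{proof}

\subsection{Uniform and stabilised property Gamma}
Fix a free ultrafilter $\omega$ on $\N$, and let $A$ be separable. We write $A_\omega$ for the norm ultrapower and $F_\omega(A)=(A_\omega\cap A')/\mathrm{Ann}(A)$ for Kirchberg's central sequence algebra. A sequence $(\tau_\nu)$ of lower semicontinuous traces on $A$ induces the \emph{generalised limit trace}
\begin{equation}\label{eq:genlimit}
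\tau((b_\nu))=\sup_{\epsilon>0}\lim_{\nu\to\omega}\tau_\nu((b_\nu-\epsilon)_+)
\end{equation}
on $A_\omega$. If $a\in A_+$ and $\tau(a)<\infty$, then $\tau_a(x)=\tau(ax)$ defines a bounded trace on $F_\omega(A)$ of norm $\tau(a)$.

\begin{definition}[{\cite[Definition 2.5]{CE21}}]\label{def:gamma}
The algebra $A$ has \emph{stabilised property $\Gamma$} if, for each $l\in\N$, there are pairwise orthogonal positive contractions $f_1,\dots,f_l\in F_\omega(A)$ such that $\tau_a(f_i)=\tau(a)/l$ for all $i$ and all $\tau$ and $a$ as above.
\end{definition}

Uniform property $\Gamma$ only involves tracial states. Suppose that these form a non-empty compact set, and let $A^\omega$ be the uniform tracial ultrapower. Then $A$ has \emph{uniform property $\Gamma$} if, for each $l$, there are projections $p_1,\dots,p_l\in A^\omega\cap A'$ with sum $1$ such that $\tau(ap_i)=\tau(a)/l$ for all $a\in A$ and all limits $\tau$ of sequences of tracial states (\cite[Definition 2.1]{CETWW}).

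\subsection{Euler classes and the Segal conjecture}\label{sec:segal}
Let $G$ be a finite group. We write $[\,\cdot\,,\,\cdot\,]^G$ for morphisms in the genuine $G$-equivariant stable homotopy category (\cite{LMS}), and $\Sph/2$ for the mod $2$ Moore spectrum with trivial action. Let $Y$ be a $G$-CW complex and $V$ a finite-dimensional real representation, with one-point compactification $S^V$. The \emph{Euler class}
\begin{equation}
\chi_G(Y,V)\in[Y_+,S^V\wedge\Sph/2]^G
\end{equation}
is the stable class, reduced mod $2$, of the map $Y_+\to S^V$ that sends $Y$ to $0$. It is natural in $Y$.

If $Y$ is finite, the groups $[\Sigma^kY_+,S^V\wedge\Sph/2]^G$ are finitely generated and annihilated by $4$, hence finite. We always use a model of $EG$ with finite skeleta.

\begin{theorem}[Carlsson \cite{Ca84}; see also \cite{AHJM}]\label{thm:segal}
Let $G$ be a finite $2$-group. For every $G$-spectrum $Z$, the projection $EG_+\wedge Z\to Z$ induces an isomorphism
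\begin{equation}
[Z,\Sph/2]^G\longrightarrow[EG_+\wedge Z,\Sph/2]^G.
\end{equation}
\end{theorem}

This is the usual mod $2$ form of the Segal conjecture. Carlsson proves that $\Sph\to F(EG_+,\Sph)$ induces completion at the augmentation ideal of the Burnside ring on the equivariant homotopy groups of each subgroup. For a $2$-group, such a map becomes an equivalence after smashing with $\Sph/2$.

\section{The construction}

\subsection{A Borsuk--Ulam theorem}

The dimension of each base space will be chosen after the earlier ones have been fixed. The following lemma allows us to do this.

\begin{lemma}\label{lem:step}
Let $G=G'\times H$ be a product of finite $2$-groups, $Y'$ a finite $G'$-CW complex and $V$ a real representation of $G$. If $\chi_{G'}(Y',V^H)\neq0$, then $\chi_G(Y'\times Y,V)\neq0$ for every sufficiently high skeleton $Y$ of $EH$.
\end{lemma}
\begin{proof}
Let $H$ act trivially on $Y'$. Taking geometric $H$-fixed points sends $\chi_G(Y',V)$ to $\chi_{G'}(Y',V^H)$, so $\chi_G(Y',V)\neq0$. Theorem \ref{thm:segal}, with $Z=Y'_+\wedge S^{-V}$, shows that $\chi_G(Y'\times EG,V)\neq0$. The groups attached to the complexes $Y'\times EG^{(d)}$ are finite, so the $\lim^1$ term in the Milnor sequence vanishes. Hence $\chi_G(Y'\times EG^{(d)},V)\neq0$ for some skeleton $EG^{(d)}$.

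Let $G$ act on $EH$ through $H$. As $EG$ is free and $EH$ is contractible, there is a $G$-map $EG\to EH$. It carries $EG^{(d)}$ into every sufficiently high skeleton $Y$. For such $Y$, the class $\chi_G(Y'\times Y,V)$ pulls back to a non-zero class on $Y'\times EG^{(d)}$.
\end{proof}

\begin{proposition}\label{prop:BU}
Let $N_1,N_2,\dots$ be powers of two, and let $W_0,W_1,\dots$ be positive integers. There are compact metrisable spaces $X_n$ and Hermitian vector bundles $E_n$ of rank $N_n$ over $X_n$ with the following property.

Let $0\leq m<n$ and $L>0$, and put $\Omega=[0,L]\times X_{m+1}\times\dots\times X_n$. Let $b$ be a continuous self-adjoint section of $\M_{W_m}\otimes\End(E_{m+1}\boxtimes\dots\boxtimes E_n)$ over $\Omega$. Let $\psi:\Omega\to\mathbb R$ be continuous, with $\psi(0,\cdot)>0>\psi(L,\cdot)$. Then there is a point of $\Omega$ at which $\psi=0$ and $b\in\M_{W_m}\otimes1$.
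\end{proposition}
\begin{proof}
Identify $\M_{N_n}$ with a tensor power of $\M_2$. Let $H_n$ be the group generated by the copies of
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$
in the tensor factors. It is a finite $2$-group that spans $\M_{N_n}$.

For $m\leq n$, the group $G_{m,n}=H_{m+1}\times\dots\times H_n$ acts by conjugation on the real vector space
\begin{equation}
V_{m,n}=(\M_{W_m}\otimes\M_{N_{m+1}}\otimes\dots\otimes\M_{N_n})_{\mathrm{sa}}\big/(\M_{W_m}\otimes1)_{\mathrm{sa}}.
\end{equation}
We have $V_{m,m}=0$, and Schur's lemma gives $(V_{m,n})^{H_n}=V_{m,n-1}$ for $m<n$.

We choose skeleta $Y_n$ of $EH_n$ recursively, so that
\begin{equation}\label{eq:euler}
\chi_{G_{m,n}}(Y_{m+1}\times\dots\times Y_n,V_{m,n})\neq0,\qquad m\leq n.
\end{equation}
For $m=n$ the group is trivial, the space is a point, and the class is the generator of $\pi_0(\Sph/2)=\mathbb Z/2$. At step $n$ there are finitely many $m<n$ to consider, and Lemma \ref{lem:step} shows that a high enough skeleton $Y_n$ works for all of them. Put $X_n=Y_n/H_n$ and $E_n=Y_n\times_{H_n}\C^{N_n}$.

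Now let $b$ and $\psi$ be given, and abbreviate $G=G_{m,n}$, $V=V_{m,n}$ and $Y=Y_{m+1}\times\dots\times Y_n$. The section $b$ induces an equivariant map $s:[0,L]\times Y\to V$, which vanishes exactly where $b\in\M_{W_m}\otimes1$. View $\psi$ as an invariant function on $[0,L]\times Y$. If $s$ and $\psi$ had no common zero, then
\begin{equation}
\Phi(t,y)=\begin{cases}s(t,y)/\psi(t,y),&\psi(t,y)>0,\\ \infty,&\psi(t,y)\leq0,\end{cases}
\end{equation}
would be a continuous equivariant map $[0,L]\times Y\to S^V$. The map $\Phi(L,\cdot)$ is constant at the base point. The map $\Phi(0,\cdot)$ takes values in $V$, so it is equivariantly homotopic to the constant map $0$. This gives $\chi_G(Y,V)=0$, contradicting \eqref{eq:euler}.
\end{proof}

\subsection{The inductive limit}\label{sec:limit}

We first fix the parameters. Let $\mathcal D$ be a countable family of simple $\Cs$-algebras. List as $D_1,D_2,\dots$ those members that are separable, non-elementary and have $T^+(D_i)\neq\{0\}$. The list may be finite or empty.

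For each $i$, fix a non-zero $c_i\in\Ped(D_i)_+$. For each $l\in\N$, choose $b_{i,l}\in(D_i)_+$ of norm one with $l[b_{i,l}]\leq[c_i]$, and put
\begin{equation}\label{eq:delta}
\delta_{i,l}=\inf_{\sigma\in K_{c_i}}d_\sigma\big((b_{i,l}-\tfrac12)_+\big).
\end{equation}
This number is strictly positive, by compactness and lower semicontinuity.

We choose powers of two $N_1=8,N_2,N_3,\dots$, and use the notation
\begin{equation}
u_m=\frac1{N_1\cdots N_m},\qquad l_m=\frac m{u_m},\qquad\kappa_m=\sum_{n>m}\frac1{N_n},
\end{equation}
with $u_0=1$. Given $N_1,\dots,N_m$, take $N_{m+1}\geq2N_m$ so large that $2m/N_{m+1}$ is at most $u_m$ and at most $\delta_{i,l_m}$ for every $i\leq m$. Then $\kappa_0\leq\frac14$, and
\begin{equation}\label{eq:growth}
m\kappa_m\leq u_m,\qquad m\kappa_m\leq\delta_{i,l_m}\quad(i\leq m).
\end{equation}
Apply Proposition \ref{prop:BU} with $W_m=16^m\prod_{n\leq m}(N_n+1)$ to get bundles $E_n$ over $X_n$. Put $X=\prod_nX_n$, and choose a sequence $(s_n,y_n)_{n\geq0}$ in $[0,1]\times X$ every tail of which is dense. Functions and bundles on $X_1\times\dots\times X_n$ will also be evaluated at points of $X$.

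Next we describe the first building block. Let $\theta_0:\K\to\K$ be the $^*$-homomorphism $e_{ij}\mapsto e_{2i-1,2j-1}+e_{2i,2j}$, and put $\theta=\theta_0\otimes\mathrm{id}$ on $\K\otimes\K$. This map doubles traces and ranks. The projections $P_j=1_{2^j}\otimes1_{2^j}$ have rank $4^j$ and satisfy $P_j\leq\theta(P_j)\leq P_{j+1}$. Define
\begin{equation}
R=\{f\in C([0,\infty),\K\otimes\K)\mid f(t+1)=\theta(f(t))\text{ for all }t\geq0\}.
\end{equation}
This is a stable type I $\Cs$-algebra, and $f\mapsto f(\cdot+s)$ is an endomorphism of $R$ for each $s\geq0$.

Define bundles $F_n$ over $X_1\times\dots\times X_n$ by $F_0=\C$ and
\begin{equation}
F_{n+1}=(F_n\boxtimes E_{n+1})\oplus(F_n)_{y_n},
\end{equation}
where the second summand is the trivial bundle with the indicated fibre. Note that $W_m=16^m\rank F_m$. Let $A_n$ be the tensor product of $R$ with the algebra of continuous sections of $\End(F_n)$. For $f\in A_n$, $t\geq0$ and $x\in X$, the value $f(t,x)$ is a compact operator on $\ell^2\otimes\ell^2\otimes(F_n)_x$. Define injective $^*$-homomorphisms $\varphi_n:A_n\to A_{n+1}$ by
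\begin{equation}\label{eq:connecting}
\varphi_n(f)(t,x)=\big(f(t,x)\otimes1_{E_{n+1}}\big)\oplus f(t+s_n,y_n),
\end{equation}
and put $A=\varinjlim(A_n,\varphi_n)$. We regard each $A_m$ as a subalgebra of $A$. To evaluate $f\in A_m$ as an element of $A_n$, where $n\geq m$, we write $f^{(n)}(t,x)$.

\begin{lemma}\label{lem:simple}
The $\Cs$-algebra $A$ is simple, separable, nuclear and stable.
\end{lemma}
\begin{proof}
Separability and nuclearity are clear. The second copy of $\K$ splits off from the whole inductive system, so $A$ is stable.

Let $f\in A_m$ be non-zero. Whether $f^{(m)}(t,x)$ vanishes depends only on $x$ and on $t$ modulo $1$. So, for each $t\in[0,1]$, the pairs $(s,y)\in[0,1]\times X$ with $f^{(m)}(t+s,y)\neq0$ form a non-empty open set. This set contains $(s_i,y_i)$ for some $i\geq m$, and the same $i$ works for all nearby $t$.

For $n>i$, the operator $f^{(m)}(t+s_i,y_i)$ is a direct summand of $f^{(n)}(t,x)$, for every $x$. By compactness of $[0,1]$, it follows that $f^{(n)}$ vanishes nowhere when $n$ is large. The irreducible representations of $A_n$ are point evaluations, so $f$ is full in $A_n$ for all large $n$. Every non-zero closed ideal of $A$ meets some $A_m$ non-trivially, so $A$ is simple.
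\end{proof}

Define $e_j\in R=A_0$ by $e_j(t)=(1-t)P_j+t\theta(P_j)$ for $t\in[0,1]$. Then $e_{j+1}e_j=e_j$ and $\rank e_j(t)\leq2^{t+1}4^j$ for all $t\geq0$. Since $e_j^{(n)}(t,x)$ is a direct sum of operators $e_j(t+s)$ with $0\leq s\leq n$, we have
\begin{equation}\label{eq:support}
P_j\otimes1\leq e_j^{(n)}(t,x)\leq P_{j+n+\lceil t\rceil}\otimes1.
\end{equation}
In particular, $(e_j)$ is an approximate unit for every $A_n$, and hence for $A$.

\subsection{Traces and ranks}

For $f\in(A_m)_+$ and $n\geq m$, put
\begin{equation}
\tau^{(n)}_{t,x}(f)=u_n\Tr\big(f^{(n)}(t,x)\big),\qquad\rho^{(n)}_{t,x}(f)=u_n\rank f^{(n)}(t,x).
\end{equation}
By \eqref{eq:connecting},
\begin{equation}\label{eq:recursion}
\tau^{(n+1)}_{t,x}=\tau^{(n)}_{t,x}+\frac1{N_{n+1}}\tau^{(n)}_{t+s_n,y_n},\qquad
\rho^{(n+1)}_{t,x}=\rho^{(n)}_{t,x}+\frac1{N_{n+1}}\rho^{(n)}_{t+s_n,y_n}.
\end{equation}
The suprema $\sup_n\tau^{(n)}_{t,x}$ form a compatible family of lower semicontinuous traces on the algebras $A_m$. They determine a lower semicontinuous trace $\tau_{t,x}$ on $A$ by \cite[Theorem 3.11]{ERS11}. We write $d_{t,x}$ for its rank function. Interchanging two suprema shows that $d_{t,x}(f)=\sup_n\rho^{(n)}_{t,x}(f)$ for $f\in(A_m)_+$.

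\begin{lemma}\label{lem:traces}
The map $(t,x)\mapsto\tau_{t,x}$ is continuous from $[0,\infty)\times X$ to $T^+(A)\setminus\{0\}$, and $\tau_{t+1,x}=2\tau_{t,x}$. For all $j$ and $m$,
\begin{equation}\label{eq:rankbounds}
d_{t,x}(e_j)\leq2^t4^{j+1},\qquad d_{t,x}(e_j)-\rho^{(m)}_{t,x}(e_j)\leq2^{t+1}4^{j+1}\kappa_m.
\end{equation}
\end{lemma}
\begin{proof}
The doubling relation holds for each $\tau^{(n)}_{t,x}$, so it holds in the limit. Let $M_n=\sup_{t,x}2^{-t}\rho^{(n)}_{t,x}(e_j)$. Then $M_0\leq2\cdot4^j$, and $M_{n+1}\leq(1+2/N_{n+1})M_n$ by \eqref{eq:recursion}. As $\kappa_0\leq\frac14$, we get $M_n\leq4^{j+1}$ for all $n$. This proves the first inequality in \eqref{eq:rankbounds}. It also gives
\begin{equation}\label{eq:increment}
\rho^{(n+1)}_{t,x}(e_j)-\rho^{(n)}_{t,x}(e_j)\leq2^{t+1}4^{j+1}/N_{n+1},
\end{equation}
and summing over $n\geq m$ proves the second. In particular, $\tau_{t,x}$ is densely defined. It is non-zero because $\tau_{t,x}(e_j)\geq\Tr(P_j)$.

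Let $f$ be a positive contraction in $\overline{e_jA_me_j}$. Each $\tau^{(n)}_{t,x}(f)$ is continuous in $(t,x)$, by \eqref{eq:support}. The increments of this sequence are bounded by the right-hand side of \eqref{eq:increment}, so it converges locally uniformly. Thus $\tau_{t,x}(f)$ is continuous in $(t,x)$. By density and the bound on $d_{t,x}(e_j)$, the same is true for all $f\in\her(e_j)$.

Finally, the algebraic ideal generated by the algebras $\her(e_j)$ is dense, so it contains $\Ped(A)$. It is spanned by elements $vf_1f_2w$ with $v,w\in A$ and $f_1,f_2\in\her(e_j)$. For these, $\tau_{t,x}(vf_1f_2w)=\tau_{t,x}(f_2wvf_1)$ and $f_2wvf_1\in\her(e_j)$.
\end{proof}

We come to the main estimate. On every wall separating $t=0$ from $t=L$, there is a trace at which the rank of a given element is close to a multiple of $u_m$. The error is of order $\kappa_m$, which is much smaller than $u_m$. It is essential that the admissible values of $m$ depend only on a Cuntz bound for the element.

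\begin{proposition}\label{prop:quantise}
Let $j,L\in\N$ and $m\geq j+L$, and put $C=2^{L+1}4^{j+1}$. Let $b\in A_+$ satisfy $b\precsim e_j$, and let $\lambda>0$. Let $\psi:[0,L]\times X\to\mathbb R$ be continuous, with $\psi(0,\cdot)>0>\psi(L,\cdot)$. Then there are a point $(t,x)$ with $\psi(t,x)=0$ and an integer $k\geq0$ such that
\begin{equation}\label{eq:quantise}
ku_m\leq d_{t,x}(b)\qquad\text{and}\qquad d_{t,x}\big((b-\lambda)_+\big)\leq ku_m+C\kappa_m.
\end{equation}
\end{proposition}
\begin{proof}
Choose $n>m$ and $y\in A_n$ with $\|y^*e_jy-b\|<\lambda/2$, and put
\begin{equation}
a=\big(e_j^{1/2}yy^*e_j^{1/2}-\lambda/2\big)_+\in\overline{e_jA_ne_j}.
\end{equation}
Then $(b-\lambda)_+\precsim a\precsim b$. So it suffices to find $(t,x)$ and $k$ with $\psi(t,x)=0$ and
\begin{equation}\label{eq:goal}
0\leq d_{t,x}(a)-ku_m\leq C\kappa_m.
\end{equation}

Fix all coordinates of $x\in X$ other than $x_{m+1},\dots,x_n$, so that the vector space $(F_m)_x$ is fixed. The bundle $F_n$ has the direct summand $F_m\boxtimes E_{m+1}\boxtimes\dots\boxtimes E_n$. Let $q$ be the tensor product of $P_{2m}$ with the projection onto this summand. As $\rank P_{2m}\cdot\rank F_m=W_m$, the compression $qa^{(n)}q$ is a self-adjoint section of
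$\M_{W_m}\otimes\End(E_{m+1}\boxtimes\dots\boxtimes E_n)$.
By Proposition \ref{prop:BU}, there is a point $(t,x)$ with $\psi(t,x)=0$ at which $qa^{(n)}q=\beta\otimes1$ for some $\beta\in\M_{W_m}$. Put $k=\rank\beta$. Then
\begin{equation}
u_n\rank\big(qa^{(n)}(t,x)q\big)=ku_m.
\end{equation}

The support projection of $e_j^{(n)}(t,x)$ is an orthogonal sum $(p\otimes1)+p'$. Here $p$ is the support projection of $e_j^{(m)}(t,x)$, and $p'$ is supported on the remaining summands of $F_n$. By \eqref{eq:support} and the inequality $j+m+L\leq2m$, we have $p\otimes1\leq q$. The operator $a^{(n)}(t,x)$ is supported under $(p\otimes1)+p'$, so compressing it by $q$ lowers its rank by at most $\rank p'$. Therefore
\begin{equation}\label{eq:first}
0\leq\rho^{(n)}_{t,x}(a)-ku_m\leq u_n\rank p'=\rho^{(n)}_{t,x}(e_j)-\rho^{(m)}_{t,x}(e_j).
\end{equation}
At every point and every later stage, the rank of $a$ is at most that of $e_j$. Hence \eqref{eq:recursion} gives
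\begin{equation}\label{eq:second}
0\leq d_{t,x}(a)-\rho^{(n)}_{t,x}(a)\leq d_{t,x}(e_j)-\rho^{(n)}_{t,x}(e_j).
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second}, and using \eqref{eq:rankbounds}, we obtain \eqref{eq:goal}.
\end{proof}

\section{Simple subalgebras and property Gamma}

We begin with Theorem \ref{thm:B}. In its proof, and in that of Theorem \ref{thm:A}, $A$ is the algebra of Section \ref{sec:limit} and we identify $A\otimes\K$ with $A$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $a\in A_+$ is non-zero and Cuntz bounded, with continuous rank. By Lemma \ref{lem:basic}, $a\precsim e_j$ for some $j$. By Lemma \ref{lem:traces}, the function $r(t,x)=d_{t,x}(a)$ is continuous and strictly positive, and $r(t+1,x)=2r(t,x)$. Choose $L\in\N$ with
\begin{equation}
\min_xr(L,x)>\max_xr(0,x)+1.
\end{equation}
Let $C$ be as in Proposition \ref{prop:quantise}. By \eqref{eq:growth}, there is $m\geq j+L$ with $C\kappa_m<u_m/4$. Choose an integer $k_0$ such that $\gamma=(k_0+\frac12)u_m$ lies strictly between $\max_xr(0,x)$ and $\min_xr(L,x)$.

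As $\lambda$ decreases to $0$, the lower semicontinuous functions $d_{t,x}((a-\lambda)_+)$ increase to $r$. By Dini's theorem, there is $\lambda>0$ such that $d_{t,x}((a-\lambda)_+)>r(t,x)-u_m/4$ on $[0,L]\times X$. Apply Proposition \ref{prop:quantise} with $b=a$ and $\psi=\gamma-r$. At the resulting point we have $r=\gamma$, so \eqref{eq:quantise} gives an integer $k$ with
\begin{equation}
\gamma-u_m/2<ku_m\leq\gamma.
\end{equation}
This says that $k_0<k\leq k_0+\frac12$, which is impossible. The first assertion follows. In particular, $A$ is stably projectionless, and so it is non-elementary.

Now let $B\subseteq A$ be a non-zero hereditary subalgebra, and suppose that it has continuous scale. This means that $B$ has an approximate unit $(v_n)$, with $v_{n+1}v_n=v_n$, such that for each non-zero $b\in B_+$ we have $v_{n'}-v_n\precsim b$ whenever $n'>n$ and $n$ is large enough.

Fix a non-zero $c\in\Ped(B)_+$ and pairwise orthogonal non-zero positive elements $b_1,b_2,\dots$ in $\her(c)$. Choose $n_1<n_2<\dots$ with $v_{n_{k+1}}-v_{n_k}\precsim b_k$. The element
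\begin{equation}
h=v_{n_1}+\sum_k2^{-k}(v_{n_{k+1}}-v_{n_k})
\end{equation}
is strictly positive in $B$ and satisfies $[h]\leq[v_{n_1}]+[c]$. So $h$ is Cuntz bounded.

We have $d_\tau(h)=\sup_n\tau(v_n)$, and each $v_n$ is in $\Ped(A)$. Given $l$, take a non-zero $b\in B_+$ with $l[b]\leq[c]$. For large $n$ and all $n'>n$, we get $\tau(v_{n'})-\tau(v_n)\leq d_\tau(c)/l$. Since $d_\tau(c)\leq d_\tau(e_j)\leq\tau(e_{j+1})$ for some $j$, the convergence of $\tau(v_n)$ is locally uniform on $T^+(A)$. Thus $h$ has continuous rank, contradicting the first assertion.

Finally, a $\sigma$-unital, non-unital, non-elementary, simple $\Cs$-algebra has a simple corona algebra if and only if it has continuous scale (\cite{Li04}).
\end{proof}

The next proposition supplies the elements that Theorem \ref{thm:B} forbids. Cases (ii) and (iii) are consequences of known realisation theorems for ranks.

\begin{proposition}\label{prop:regular}
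Let $D$ be a simple, separable, exact $\Cs$-algebra with $T^+(D)\neq\{0\}$. If $D$ satisfies one of the conditions (i)--(iv) of Theorem \ref{thm:A}, then $D\otimes\K$ contains a non-zero Cuntz bounded positive element with continuous rank.
\end{proposition}
\begin{proof}
We may assume that $D$ is stably projectionless, and hence non-elementary. Fix a non-zero positive contraction $c\in\Ped(D)$, and put $K=K_c$.

(i): Let $\mathcal G$ be the set of continuous functions $g:(0,\infty)\to[0,1]$ that are supported in $[\frac12,2]$ and satisfy $g(1)=1$. For $n\in\N$, put
\begin{equation}
U_n=\Big\{h\in D_+\;\Big|\;\max_{\tau\in K}\tau(g(h))<\tfrac1n\text{ for some }g\in\mathcal G\Big\}.
\end{equation}
We claim that $U_n$ is open and dense in $D_+$. Fix $h\in D_+$, and let $M=\sup_{\tau\in K}d_\tau((h-\frac14)_+)$, which is finite. If $h'\in D_+$ and $\|h'-h\|<\frac14$, then $g(h')\precsim(h-\frac14)_+$ for all $g\in\mathcal G$, so
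\begin{equation}\label{eq:Mbound}
d_\tau(g(h'))\leq M,\qquad\tau\in K.
\end{equation}
It follows that $|\tau(g(h'))-\tau(g(h))|\leq2M\|g(h')-g(h)\|$ for $\tau\in K$. Thus $U_n$ is open.

For density, take any $\delta\in(0,1)$ with $\delta\|h\|<\frac14$, and take $l>nM$. Let $f_1,\dots,f_l\in F_\omega(D)$ be as in Definition \ref{def:gamma}. Lift $\sum_i\frac ilf_i$ to a positive contraction $z=(z_\nu)\in D_\omega\cap D'$, with each $z_\nu$ a positive contraction. The elements
\begin{equation}
h_\nu=h^{1/2}(1+\delta z_\nu)h^{1/2}
\end{equation}
satisfy $\|h_\nu-h\|\leq\delta\|h\|$ and represent $h(1+\delta z)$. Choose $g\in\mathcal G$ with support so close to $1$ that the functions $g_i(r)=g((1+\delta i/l)r)$, for $i=1,\dots,l$, have disjoint supports. Each $g_i$ vanishes on $(0,\frac14]$.

Suppose that no $h_\nu$ is in $U_n$. Choose $\tau_\nu\in K$ with $\tau_\nu(g(h_\nu))\geq\frac1n$, and let $\tau$ be the induced generalised limit trace. By \eqref{eq:genlimit} and \eqref{eq:Mbound},
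\begin{equation}\label{eq:large}
\tau\big(g(h(1+\delta z))\big)\geq\tfrac1n.
\end{equation}
On the other hand, let $a$ be a compactly supported positive function of $h$. Then $\tau(a)<\infty$ and $\tau_a(\sum_if_i)=\|\tau_a\|$. So, in the GNS representation of $\tau_a$, the $f_i$ are projections of equal trace with sum $1$. Hence the joint spectral measure of the commuting elements $h$ and $z$ with respect to $\tau$ is a product, whose second factor is the uniform distribution on $\{\frac1l,\dots,\frac ll\}$. It follows that
\begin{equation}
\tau\big(g(h(1+\delta z))\big)=\frac1l\sum_{i=1}^l\tau(g_i(h))\leq\frac Ml<\frac1n,
\end{equation}
contradicting \eqref{eq:large}. This proves the claim.

By Baire's theorem, there is $h\in\bigcap_nU_n$ with $\|h\|>1$. Then $\mu_{\tau,h}(\{1\})=0$ for all $\tau\in K$, and Lemma \ref{lem:basic}(ii) applies.

(ii): The proof of \cite[Lemma 3.3]{CE21} produces a non-zero $a\in(D\otimes\K)_+$ with continuous rank. By compactness, there is $l$ with $d_\tau(a)<l\leq l\,d_\tau(c)$ for all $\tau\in K$. The semigroup $\Cu(D)$ is almost unperforated by \cite[Theorem 4.5]{Ro04}, so $[a]\leq l[c]$.

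(iii): By \cite[Theorem 7.14]{APRT}, the continuous function $\tau\mapsto\tau(c)$ is the rank of some $x\in\Cu(D)$. By \cite[Sections 3 and 6]{APRT}, the infimum $x\wedge[c]$ exists in $\Cu(D)$, and its rank is the infimum of the ranks of $x$ and $[c]$. As $\tau(c)\leq d_\tau(c)$, this rank is again $\tau\mapsto\tau(c)$. Any representative of $x\wedge[c]$ will do.

(iv): Let $\tau_1,\tau_2,\dots$ be the extreme points of $K$. Each measure $\mu_{\tau_i,c}$ has countably many atoms, so some $s\in(0,\|c\|)$ is an atom of none of them. By Choquet's theorem, each $\tau\in K$ is a countable convex combination of the $\tau_i$. Hence $\mu_{\tau,c}(\{s\})=0$, and Lemma \ref{lem:basic}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:simple} and Theorem \ref{thm:B}, $A$ is simple, separable, nuclear and stably projectionless. Let $D\subseteq A$ be a simple $\Cs$-subalgebra. It is separable, exact and non-elementary, and the traces $\tau_{t,x}$ restrict to non-zero elements of $T^+(D)$.

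A Cuntz bounded element of $D\otimes\K$ with continuous rank keeps both properties in $A\otimes\K$, by Section \ref{sec:traces}. So Proposition \ref{prop:regular} and Theorem \ref{thm:B} rule out (i)--(iv).

Suppose that (v) holds. Then $D$ is isomorphic to one of the algebras $D_i$ listed in Section \ref{sec:limit}, and we identify the two. Choose $j$ with $c_i\precsim e_j$. By Lemma \ref{lem:traces} and compactness, there is $C'>0$ such that
\begin{equation}
\tau_{t,x}(c_i)\geq1/C'\quad\text{and}\quad d_{t,x}(c_i)\leq C',\qquad(t,x)\in[0,1]\times X.
\end{equation}
Put $C=4^{j+2}$, and take $m>\max\{i,j,C',CC'\}$. Apply Proposition \ref{prop:quantise} with $L=1$, $b=b_{i,l_m}$, $\lambda=\frac12$ and $\psi(t,x)=\frac12-t$. At the resulting point,
\begin{equation}
ku_m\leq d_{t,x}(b)\leq C'/l_m=C'u_m/m<u_m,
\end{equation}
so $k=0$. Hence $d_{t,x}((b-\frac12)_+)\leq C\kappa_m$. But \eqref{eq:delta} and \eqref{eq:growth} give
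\begin{equation}
d_{t,x}\big((b-\tfrac12)_+\big)\geq\tau_{t,x}(c_i)\,\delta_{i,l_m}\geq m\kappa_m/C'>C\kappa_m.
\end{equation}
This contradiction rules out (v).
\end{proof}

For Theorem \ref{thm:C}, we make all traces but one unbounded. This step needs no nuclearity.

\begin{proposition}\label{prop:monotracial}
Every simple separable $\Cs$-algebra $A$ with $T^+(A)\neq\{0\}$ is stably isomorphic to a $\Cs$-algebra with exactly one tracial state.
\end{proposition}
\begin{proof}
Let $c\in\Ped(A)_+$ be non-zero, and put $E=\her(c)$. Then $T^+(E)\neq\{0\}$, and all its elements are bounded. The Krein--Milman theorem, applied to the traces of norm at most one, gives an extremal tracial state $\tau_0$ on $E$. Let $(x_k)$ be a dense sequence in the set of self-adjoint contractions $x\in E$ with $\tau_0(x)=0$.

Consider the closed convex hull, in $L^2(E,\tau_0)$, of the conjugates of $x_k$ by unitaries in the unitisation of $E$. Its unique element of minimal norm is central in the factor $\pi_{\tau_0}(E)''$ and has trace zero, so it is $0$. Hence, for all $k,l,n\in\N$, there is a convex combination $y_{k,l,n}$ of unitary conjugates of $x_k$ with $\tau_0(y_{k,l,n}^2)\leq2^{-k-l-n}/l^2$.

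Put $a_{k,l,n}=(|y_{k,l,n}|-\frac1l)_+$. Chebyshev's inequality gives $d_{\tau_0}(a_{k,l,n})\leq2^{-k-l-n}$. On the other hand, every tracial state $\tau$ on $E$ satisfies
\begin{equation}\label{eq:othertraces}
d_\tau(a_{k,l,n})\geq\tau(|y_{k,l,n}|)-\tfrac1l\geq|\tau(x_k)|-\tfrac1l.
\end{equation}
If $\tau\neq\tau_0$, then $\tau(x_k)\neq0$ for some $k$. For this $k$ and large $l$, the right-hand side of \eqref{eq:othertraces} is positive and independent of $n$. Therefore the element
\begin{equation}
a=c\oplus\bigoplus_{k,l,n}2^{-k-l-n}a_{k,l,n}\in E\otimes\K
\end{equation}
has $0<d_{\tau_0}(a)<\infty$, while $d_\tau(a)=\infty$ for all other tracial states $\tau$ on $E$.

The tracial states on $B=\her(a)$ correspond to the traces $\tau\in T^+(E)$ with $d_\tau(a)=1$, so there is exactly one. By Brown's theorem (\cite{Br77}), $B$ is stably isomorphic to $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
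Let $B$ be given by Proposition \ref{prop:monotracial}, with tracial state $\tau$. As $B$ is simple, nuclear and non-elementary, $\pi_\tau(B)''\cong\mathcal R$ by Connes' theorem (\cite{Co76}). Kaplansky's density theorem identifies $B^\omega\cap B'$ with $\mathcal R^\omega\cap\mathcal R'$. The latter contains projections $p_1,\dots,p_l$ of trace $1/l$ with sum $1$. By uniqueness of the trace on $\mathcal R$, they satisfy $\tau(ap_i)=\tau(a)/l$ for all $a\in B$. Thus $B$ has uniform property $\Gamma$.

The conclusions of Theorems \ref{thm:A} and \ref{thm:B} depend only on the stable isomorphism class, so the second assertion follows.
\end{proof}

\begin{remark}
The pathology is invisible to $K$-theory. Evaluation at $t=0$ gives an extension of $\K$ by $C_0(0,1)\otimes\K$ whose middle term is $R$ and whose boundary map is multiplication by $\pm(2-1)$. So $K_*(R)=0$, and the algebra $A$ of Section \ref{sec:limit} has $K_*(A)=0$. As an inductive limit of type I algebras, it satisfies the UCT, so it is $KK$-equivalent to $0$.
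\end{remark}

We end with a limitation of the method. Proposition \ref{prop:quantise} uses the Cuntz bound to place an element in a matrix algebra of controlled size, and says nothing about elements without such a bound. Those elements play no part in the embedding and continuous scale problems treated here. They could still produce a hereditary subalgebra with a compact tracial state space and no unbounded traces, as in \cite[Lemma 3.3]{CE21}.

\begin{question}
Does the algebra of Section \ref{sec:limit} contain a non-zero positive element with continuous rank that is not Cuntz bounded?
\end{question}

\end{document}
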